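# The quasi-neutral limit of the drift–diffusion equations with abrupt p–n junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the zero-Debye-length limit of the time-dependent drift–diffusion (Poisson–Nernst–Planck) system for discontinuous, sign-changing doping. The result is global in time. It holds in every dimension, for any number of species with arbitrary valences and diffusivities, and for contact data that need be neither neutral nor in equilibrium. The limit problem has the weak–strong uniqueness property. While it has a regular solution, the convergence rate at an abrupt junction is exactly the square root of the Debye length.

## 1. Introduction

We consider $N$ charged species in a bounded domain $\Omega\subset\mathbb R^d$:

$$
\partial_tc_i=\operatorname{div}(D_ij_i),\qquad j_i=\nabla c_i+z_ic_i\nabla V,\qquad -\lambda^2\Delta V=\rho:=\sum_i z_ic_i+\kappa(x). \tag{1}
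$$

Here $\kappa$ is the doping profile and $\lambda$ is the Debye length. We impose $c_i=c_i^b$ and $V=V^b$ on the contacts $\Gamma\subset\partial\Omega$, and $j_i\cdot\nu=\nabla V\cdot\nu=0$ on the rest of the boundary. In terms of the electrochemical potentials $\mu_i=\log c_i+z_iV$, the expected limit as $\lambda\to0$ is

$$
\partial_tc_i=\operatorname{div}(D_ic_i\nabla\mu_i),\qquad c_i=e^{\mu_i-z_iV},\qquad \rho=0,\qquad \mu_i=\mu_i^b:=\log c_i^b+z_iV^b\ \text{ on }\Gamma. \tag{2}
$$

At an abrupt junction, $\kappa$, $c_i$ and $V$ jump, while the $\mu_i$ should not. This is the basis of Shockley's theory of the p–n junction [13] and of the formal asymptotics in [12]. The obstacle to a proof is that neither $\nabla c_i$ nor $\nabla V$ stays bounded in $L^2$. In the limit, $c_i\nabla V$ is the product of a discontinuous function and a surface measure.

**Previous results.** The following results all concern two species.

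- Jüngel and Peng [9] proved the limit for mixed boundary conditions, with zero doping and neutral initial and boundary data.
- Gasser, Levermore, Markowich and Schmeiser [7] treated insulated devices with regular doping.
- Wang, Xin and Markowich [14] treated smooth sign-changing doping in one dimension by matched asymptotic expansions. See [10] for that method in three dimensions.
- Zhang and Zhang [15] obtained the rate $O(\lambda)$, with fluid coupling, for zero doping and neutral data.
- Constantin, Ignatova and Lee [4] allowed non-neutral boundary data, with fluid coupling and zero doping. For equilibrium boundary conditions they proved interior neutrality as first $t\to\infty$ and then $\lambda\to0$. For general Dirichlet data they proved uniform bounds.

For stationary problems see [3, 11]. Transient problems with piecewise constant doping are studied numerically in [1]. To my knowledge, the transient limit has not been proved for discontinuous doping.

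**What is new.** Theorem 1 proves the limit, globally in time, for every bounded doping profile that is continuous almost everywhere. It allows any $N$ and $d$, measurable diffusivities, and non-neutral contacts, and it assumes nothing about the limit solution. Theorem 2 gives weak–strong uniqueness for the limit and the sharp rate $\lambda^{1/2}$.

**Method.** The starting point is the key step in the existence proof of Jourdana, Jüngel and Zamponi for a memristor model [8, §2.3–2.4]. They localize the entropy production with a cutoff, use the Poisson equation to give the cross term a sign, and remove the cutoff by uniform integrability. Their cutoff is in space, and $\lambda$ is fixed.

We put the cutoff in the *mobile charge* $\sum z_ic_i$. The estimate then becomes uniform in $\lambda$ and involves no derivative of $\kappa$ (Lemma 5). We combine it with variables that do not see Debye layers, and with a lemma showing that small depletion regions cannot hide a voltage drop (Lemma 7).

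**Scope.** Theorem 1 assumes bounded initial free energy and gives convergence along subsequences. Uniqueness of the limit is proved only while a regular solution exists. We construct regular solutions, locally in time, in one dimension.

## 2. Setting and results

We make the following assumptions throughout.

- $\Omega$ is a bounded connected Lipschitz domain. The set $\Gamma$ is empty or has positive surface measure.
- The $z_i$ are nonzero real numbers, and both signs occur.
- $\kappa,D_i\in L^\infty(\Omega)$ and $D_i\ge D_*>0$.
- $\log c_i^b$ and $V^b$ are Lipschitz on $\overline\Omega$. If $\Gamma=\emptyset$, we take $c_i^b=1$ and $V^b=0$.

Fix $T<\infty$, put $Q=(0,T)\times\Omega$, and let $\lambda\le1$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $H^1_\Gamma$ for the $H^1$ functions with zero trace on $\Gamma$. Unmarked integrals are over $\Omega$. Set

$$
q(c)=\sum z_ic_i,\qquad \sigma(c)=\sum z_i^2c_i,\qquad h(a|b)=a\log\frac ab-a+b\ \ge(\sqrt a-\sqrt b)^2,
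$$

$$
\mathcal E_\lambda=\sum_i\int h(c_i|c_i^b)+\frac{\lambda^2}2\|\nabla(V-V^b)\|^2 .
$$

Let $\mathcal X$ be the class of functions $\varphi$ with $\varphi,\nabla\varphi\in L^\infty(Q)$, $\varphi(t)\in H^1_\Gamma$ and $\int_0^T\|\partial_t\varphi\|_\infty\,dt<\infty$.

### Solutions for $\lambda>0$

A *state* is a pair $(c,V)$ of functions of $x$ such that

$$
c_i\ge0,\qquad \sqrt{c_i}-\sqrt{c_i^b}\in H^1_\Gamma,\qquad V-V^b\in H^1_\Gamma,\qquad \sqrt{c_i}\,\nabla V\in L^2,\qquad \rho\in L^2,
$$

and $\lambda^2\int\nabla V\cdot\nabla\varphi=\int\rho\varphi$ for all $\varphi\in H^1_\Gamma$. We put $g_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\,\nabla V$, so that $j_i=\sqrt{c_i}\,g_i$.

Initial data $c(0)$ are nonnegative and in $L^2$, with $\int\rho(0)=0$ if $\Gamma=\emptyset$. The Poisson equation defines $V(0)$.

An *energy solution* is a pair $(c,V)$ that is a state for a.e. $t$, has $c$ weakly continuous from $[0,T]$ to $L^1$ and $g\in L^2(Q)$, and satisfies

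$$
\Big[\int c_i\varphi\Big]_0^t=\int_0^t\!\!\int(c_i\partial_t\varphi-D_ij_i\cdot\nabla\varphi)\qquad\text{for all }\varphi\in\mathcal X,\ t\le T, \tag{3}
$$

$$
\mathcal E_\lambda(t)+\sum_i\int_0^t\!\!\int D_i\big(|g_i|^2-j_i\cdot\nabla\mu_i^b\big)\le\mathcal E^0\qquad\text{for a.e. }t, \tag{4}
$$

with $\mathcal E^0=\mathcal E_\lambda(0)$. Since $c_i\le h(c_i|c_i^b)+C$, Young's and Gronwall's inequalities give

$$
\operatorname*{ess\,sup}_t\mathcal E_\lambda(t)+\|g\|_{L^2(Q)}^2\le C(1+\mathcal E^0), \tag{5}
$$

with $C$ independent of $\lambda$.

### Variables without layers

Let $\Omega_\pm$ be the open set of points of $\Omega$ having a neighbourhood on which $\pm\kappa$ has positive essential infimum. Theorem 1 uses the condition

$$
\kappa=0\quad\text{a.e. in }\Omega\setminus(\Omega_+\cup\Omega_-). \tag{S}
$$

It holds whenever $\kappa$ is continuous almost everywhere, and hence for all piecewise continuous profiles.

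Fix $\kappa_0\in C^\infty(\mathbb R^d)$ with $\{\pm\kappa_0>0\}=\Omega_\pm$. Let $\mathcal U$ be the relatively open set of $(x,c)\in\overline\Omega\times[0,\infty)^N$ for which both signs occur among $z_1c_1,\dots,z_Nc_N,\kappa_0(x)$. On $\mathcal U$ the equation

$$
\sum_i z_ic_ie^{-z_i\tau}+\kappa_0(x)=0
$$

has a unique solution $\tau(x,c)$, because the left side has negative derivative in $\tau$ and changes sign. By the implicit function theorem, $\tau$ is smooth. On $\mathcal U$ define

$$
\hat c_i=c_ie^{-z_i\tau},\qquad
E=\frac{\nabla\kappa_0+\sum_i z_ie^{-z_i\tau}j_i}{\sigma(\hat c)},\qquad
Y_i=e^{-z_i\tau}j_i-z_i\hat c_iE. \tag{6}
$$

Set all three equal to zero outside $\mathcal U$. Also put $\hat c^b=\hat c(x,c^b)$ and $W^b=V^b+\tau(x,c^b)$.

Thus $\hat c$ and $V+\tau$ are the neutral densities and the potential that the same $\mu_i$ would produce for the smooth doping $\kappa_0$. We have $\partial_{c_i}\tau=z_ie^{-z_i\tau}/\sigma(\hat c)$ and $\nabla_x\tau=\nabla\kappa_0/\sigma(\hat c)$. For a state, the chain rule therefore gives

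$$
\nabla(V+\tau)=E,\qquad \nabla\hat c_i=Y_i. \tag{7}
$$

We use (7) only through functions of $(x,c)$ with compact support in $\mathcal U$.

### Solutions for $\lambda=0$

A *quasi-neutral solution* is a pair $(c,g)$, with $c\ge0$ weakly continuous from $[0,T]$ to $L^1$, $g\in L^2(Q)$ and $j_i:=\sqrt{c_i}\,g_i$, that has the following properties.

- **(N0)** $\rho=0$, (3) holds, and (4) holds with $\lambda=0$ and some finite $\mathcal E^0\ge\mathcal E_0(0)$.
- **(N1)** For every $F\in C_c^1(\mathbb R^N\setminus\{0\})$, we have $F(\hat c)-F(\hat c^b)\in L^2(0,T;H^1_\Gamma)$ and $\nabla F(\hat c)=\sum_i\partial_iF(\hat c)Y_i$.
- **(N2)** For every compact $\mathcal K\subset\mathbb R^N\setminus\{0\}$, there are $W_k\in W^b+L^2(0,T;H^1_\Gamma)$ with $\nabla W_k\to E$ in $L^2(\{\hat c\in\mathcal K\})$.

This is a renormalized form of (2) that allows densities to vanish. Under (S), neutrality implies $(x,c)\in\mathcal U$ a.e. on $\{c\ne0\}$, and $j=0$ on $\{c=0\}$. So the flux is identified almost everywhere.

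If the $c_i$ are bounded above and away from zero, we recover the usual weak form of (2). Indeed, (N1) gives $Y_i=\nabla\hat c_i$. Condition (N2) and Poincaré's inequality give $E=\nabla W$ with $W\in W^b+L^2(0,T;H^1_\Gamma)$. Then $\mu_i=\log\hat c_i+z_iW$ and $V=W-\tau$ satisfy

$$
\mu_i\in\mu_i^b+L^2(0,T;H^1_\Gamma),\qquad c_i=e^{\mu_i-z_iV},\qquad j_i=c_i\nabla\mu_i .
$$

In particular, the $\mu_i$ do not jump across junctions.

**Theorem 1.**

(a) For every $\lambda>0$ and all initial data as above, an energy solution exists.

(b) Assume (S). Let $(c^\lambda,V^\lambda)$ be any energy solutions along a sequence $\lambda\to0$, with $\mathcal E_\lambda(0)$ bounded. Then $\rho^\lambda\to0$ in $L^2(Q)$. Along a subsequence,

$$
c^\lambda\to c\ \text{ in }L^1(Q),\qquad g^\lambda\rightharpoonup g\ \text{ in }L^2(Q),\qquad j^\lambda\rightharpoonup j\ \text{ in }L^1(Q),
$$

and $c^\lambda(t)\rightharpoonup c(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$. The limit $(c,g)$ is a quasi-neutral solution with $\mathcal E^0=\lim\mathcal E_\lambda(0)$.

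Let $\Psi(\mu,k)$ be the smooth function on $\mathbb R^N\times\mathbb R$ defined by $\sum z_ie^{\mu_i-z_i\Psi}+k=0$. A *regular solution* of (2) is a function $\bar\mu\in\mu^b+\mathcal X^N$ such that $\bar V=\Psi(\bar\mu,\kappa)$ and $\bar c_i=e^{\bar\mu_i-z_i\bar V}$ satisfy

$$
\int\big(\partial_t\bar c_i\,\varphi+D_i\bar c_i\nabla\bar\mu_i\cdot\nabla\varphi\big)=0\qquad\text{for all }\varphi\in H^1_\Gamma\text{ and a.e. }t. \tag{8}
$$

No spatial regularity of $\bar c$ or $\bar V$ is required. For an energy solution ($\lambda>0$) or a quasi-neutral solution ($\lambda=0$), put

$$
\mathcal H=\sum_i\int h(c_i|\bar c_i)+\frac{\lambda^2}2\|\nabla(V-V^b)\|^2,\qquad r_i=g_i-\sqrt{c_i}\,\nabla\bar\mu_i,
$$

and $\mathcal H^0=\mathcal H(0)+\mathcal E^0-\mathcal E_\lambda(0)$.

**Theorem 2.** Let $\kappa\in L^\infty$ be arbitrary and let $\bar\mu$ be a regular solution. There are a constant $C$ and numbers $\Theta_\lambda$, with $\Theta_\lambda\to\Theta_0=0$ as $\lambda\to0$, such that all these solutions satisfy

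$$
\operatorname*{ess\,sup}_t\mathcal H(t)+\|r\|^2_{L^2(Q)}\le C(\mathcal H^0+\Theta_\lambda). \tag{9}
$$

Moreover:

(a) A quasi-neutral solution with $c(0)=\bar c(0)$ and $\mathcal E^0=\mathcal E_0(0)$ coincides with the regular solution.

(b) If $\kappa\in BV(\Omega)$, $\nabla\partial_t\bar\mu\in L^1(Q)$ and $c^\lambda(0)=\bar c(0)$, then

$$
\big\|\sqrt{c^\lambda}-\sqrt{\bar c}\,\big\|_{L^\infty(0,T;L^2)}+\|r^\lambda\|_{L^2(Q)}\le C\lambda^{1/2}.
$$

(c) If, in addition, $\kappa$ takes two different constant values on the two halves of some ball in $\Omega$, then $\|\sqrt{c^\lambda}-\sqrt{\bar c}\,\|_{L^2(Q)}\ge C^{-1}\lambda^{1/2}$.

The next result supplies regular solutions with junctions.

**Proposition 3.** Let $d=1$, $\Gamma=\partial\Omega$ and $\kappa\in L^\infty$. Let $\mu^0\in\mu^b+(H^1_0)^N$. Suppose that the initial fluxes $f_i=D_ie^{\mu_i^0-z_i\Psi(\mu^0,\kappa)}\partial_x\mu_i^0$ belong to $H^1$ and that $\sum z_if_i$ is constant. Then, for some $T>0$, there is a regular solution with $\bar\mu(0)=\mu^0$ and $\partial_t\bar\mu\in L^2(0,T;H_0^1)$.

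## 3. Uniform estimates from the Poisson equation

In this section $(c,V)$ is a state. With $J=\sum z_ij_i$ we have

$$
\nabla q=J-\sigma\nabla V,\qquad |J|\le\sqrt\sigma\,|g|. \tag{10}
$$

**Lemma 4.** Let $\ell\in H^1(\Omega)$. Let $\beta\in C^1(\mathbb R)$ be bounded with bounded derivative, and suppose $\beta(q(c^b)-\ell)=0$ on $\Gamma$. Then, with $\beta$ and $\beta'$ evaluated at $q-\ell$,

$$
\int\rho\beta+\lambda^2\int\beta'\sigma|\nabla V|^2=\lambda^2\int\beta'(J-\nabla\ell)\cdot\nabla V. \tag{11}
$$

Moreover, for every $\ell\in q(c^b)+H^1_\Gamma$,

$$
\|\rho\|^2+\lambda^2\int\sigma|\nabla V|^2\le\|\kappa+\ell\|^2+\lambda^2\|g\|^2+2\lambda^2\|\nabla\ell\|\,\|\nabla V\|. \tag{12}
$$

*Proof.* For large $M$ let $q_M=\sum z_i\min\{c_i,M\}$. Test the Poisson equation with $\beta(q_M-\ell)\in H^1_\Gamma$. We have

$$
|\nabla q_M||\nabla V|\le C\sum_i|\nabla\sqrt{c_i}|\,|\sqrt{c_i}\,\nabla V|\in L^1 .
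$$

Dominated convergence as $M\to\infty$, together with (10), gives (11).

Now let $\ell\in q(c^b)+H^1_\Gamma$. Since $\rho,q\in L^2$, approximation extends (11) to $\beta(s)=s$. Write $q-\ell=\rho-(\kappa+\ell)$ and use (10) and Young's inequality to obtain (12). ∎

We call smooth functions $\ell_\pm$ *barriers* with gap $\delta>0$ if

$$
\ell_-+\delta\le-\kappa\le\ell_+-\delta\ \text{ a.e. in }\Omega,\qquad \ell_-\le q(c^b)\le\ell_+\ \text{ on }\partial\Omega .
$$

Let $\beta$ be the square of a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[\delta,\infty)$. Then $0\le\beta'\le C\sqrt\beta$. The *charge cutoff* is

$$
\chi(x,c)=1-\beta\big(q(c)-\ell_+(x)\big)-\beta\big(\ell_-(x)-q(c)\big)\in[0,1].
$$

It equals $1$ where $|\rho|\le\delta$. It vanishes unless $\ell_--\delta\le q\le\ell_++\delta$.

**Lemma 5.** Let $\Lambda=\max_\pm\|\nabla\ell_\pm\|_\infty$. The function $\chi=\chi(x,c(x))$ satisfies

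$$
\int\frac{|\nabla\chi|^2}{1+\sigma}\le C\int_{\{\chi<1\}}|g|^2+C\Lambda^2\big(1+\lambda^2\|\nabla V\|^2\big),
$$

with $C$ independent of $\lambda$ and of the state.

*Proof.* Use (11) with $\ell=\ell_+$. Wherever $\beta(q-\ell_+)>0$ we have $\rho\ge\delta$. Hence

$$
\frac\delta{\lambda^2}\int\beta+\int\beta'\sigma|\nabla V|^2\le\int\beta'\sqrt\sigma\,|g||\nabla V|+C\Lambda\int\sqrt\beta\,|\nabla V| .
$$

Young's inequality gives

$$
\int\beta'\sigma|\nabla V|^2\le\int\beta'|g|^2+C\Lambda^2\lambda^2\|\nabla V\|^2 .
$$

By (10), $|\nabla\beta(q-\ell_+)|^2\le C\beta'\,(\sigma|g|^2+\sigma^2|\nabla V|^2+\Lambda^2)$. Divide by $1+\sigma$ and integrate, noting that $\beta'>0$ implies $\chi<1$. The term containing $\ell_-$ is handled by changing the signs of $z$, $\kappa$ and $V$. ∎

**Lemma 6.** For every compact $\mathcal K\subset\mathbb R^N\setminus\{0\}$ there are barriers such that

$$
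\mathcal Z=\{(x,c):\ \hat c(x,c)\in\mathcal K,\ \ \ell_-(x)-\delta\le q(c)\le\ell_+(x)+\delta\}
$$

is a compact subset of $\mathcal U$. If $\mathcal K\subset(0,\infty)^N$, the barriers can be taken constant, and $\mathcal Z\subset\overline\Omega\times(0,\infty)^N$.

*Proof.* The set

$$
\mathcal M=\{(x,y)\in\overline\Omega\times\mathcal K:\ y\ge0,\ q(y)+\kappa_0(x)=0\}
$$

is a compact subset of $\mathcal U$. The points with $\hat c\in\mathcal K$ are exactly those of the form $(x,(e^{z_is}y_i)_i)$ with $(x,y)\in\mathcal M$ and $s\in\mathbb R$. It suffices to choose barriers for which $s$ is bounded on $\mathcal Z$.

Call the species with $z_i>0$ cations and the others anions. Let $X_+$ be the set of $x$ such that $(x,y)\in\mathcal M$ for some $y$ containing no cation. It is a compact subset of $\{\kappa_0>0\}=\Omega_+$. Thus, for small $\delta$, we have $\kappa\ge3\delta$ a.e. on a neighbourhood $O\Subset\Omega$ of $X_+$.

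Choose $\ell_+\ge-2\delta$ equal to $-2\delta$ on $X_+$ and to a large constant outside $O$. Define $X_-$ and $\ell_-$ symmetrically. These are barriers.

Suppose that $s_k\to+\infty$ along points of $\mathcal Z$, with $(x_k,y^k)\to(x,y)$. The anion contributions to $q$ tend to zero. If $y$ contains a cation, then $q\to+\infty$, which is impossible. Otherwise $x\in X_+$ and $\liminf q\ge0>\ell_+(x)+\delta$, which is also impossible. The case $s_k\to-\infty$ is symmetric.

If $\mathcal K\subset(0,\infty)^N$, then $X_\pm=\emptyset$, and the last assertion follows. ∎

Given $F\in C_c^1(\mathbb R^N\setminus\{0\})$, choose these barriers for $\mathcal K=\operatorname{supp}F$ and put

$$
G_F(x,c)=\chi(x,c)\,F(\hat c(x,c)).
$$

This function is $C^1$ and is supported in $\mathcal Z$. For a state, $G_F(x,c)-F(\hat c^b)\in H^1_\Gamma$, and (7) gives

$$
\nabla G_F(x,c)=F(\hat c)\nabla\chi+\chi\sum_i\partial_iF(\hat c)Y_i. \tag{13}
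$$

The quantities $E$ and $Y_i$ are affine in $g$, with coefficients that are continuous on $\mathcal U$. The gradient (13) vanishes outside $\mathcal Z$, and $\sigma$ is bounded on $\mathcal Z$. Lemma 5 therefore yields

$$
\|F(\hat c)\nabla\chi\|+\|G_F(x,c)\|_{H^1}\le C_F\big(1+\|g\|+\lambda\|\nabla V\|\big). \tag{14}
$$

Finally, let $\tilde\tau$ be a $C^1$ function with compact support in $\mathcal U$ that equals $\tau$ near $\mathcal Z$ and near the graph of $c^b$. By (7),

$$
W:=V+\tilde\tau(x,c)\in W^b+H^1_\Gamma,\qquad \nabla W=E\ \text{ a.e. on }\{(x,c)\in\mathcal Z\}. \tag{15}
$$

## 4. Small depletion regions carry no voltage

We have no uniform bound on $\nabla W$ outside $\mathcal Z$, and none on $W$ itself. The next lemma replaces such bounds. Part (i) is in the spirit of compactness modulo piecewise constants for free discontinuity problems [6]. Part (ii) is related to the truncated Poincaré inequality of [5].

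Call $K\in L^2(\Omega)^d$ *solenoidal* if $\int K\cdot\nabla\varphi=0$ for all $\varphi\in H^1_\Gamma$.

**Lemma 7.** Let $K$ be solenoidal. Consider $\psi\in H^1_\Gamma$ and $\eta\in H^1$ with $0\le\eta\le1$, and write $B=\{\eta<1\}$.

(i) Suppose that, along a sequence of such pairs, $\|\nabla\eta\|+\|\eta\nabla\psi\|$ is bounded and $\|K\|_{L^2(B)}\to0$. Then $\int K\cdot\eta\nabla\psi\to0$.

(ii) If $K$ is bounded, then

$$
\Big|\int K\cdot\eta\nabla\psi\Big|\le C\|K\|_\infty\big(|B|+\|\nabla\eta\|_{L^1}\big)^{1/2}\|\eta\nabla\psi\| .
$$

*Proof.* Let $\theta$ be bounded, continuous and piecewise linear, with $\theta(0)=0$. Testing $K$ with $\eta\theta(\psi)\in H^1_\Gamma$ gives

$$
\int K\cdot\eta\nabla\psi=-\int_B\theta(\psi)K\cdot\nabla\eta+\int(1-\theta'(\psi))\,K\cdot\eta\nabla\psi. \tag{16}
$$

(i) For $n\in\mathbb Z$ let $A_n=\{\eta=1,\ n\le\psi<n+1\}$. Take a Lipschitz function $\zeta$ equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Fix $p>2$ with $H^1\subset L^p$. Then

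$$
\sum_n|A_n|^{2/p}\le C\sum_n\|\eta\,\zeta(\psi-n)\|_{H^1}^2\le C .
$$

So the $m$-th largest of the sets $A_n$ has measure at most $Cm^{-p/2}$.

Fix an integer $L$. Let $I$ be the union of the intervals $[n,n+1)$ belonging to the $L$ largest sets. The union $A'$ of the remaining sets has measure at most $CL^{1-p/2}$. Since $\{\psi\notin I\}\subset B\cup A'$, taking $\theta'=1_I$ in (16) gives

$$
\Big|\int K\cdot\eta\nabla\psi\Big|\le C(L+1)\|K\|_{L^2(B)}+C\|K\|_{L^2(A')} .
$$

Pass to the limit along the sequence, and then let $L\to\infty$.

(ii) Put $P=|B|+\|\nabla\eta\|_{L^1}$ and $\gamma=\|\eta\nabla\psi\|$. We may assume that both are positive. If $\Gamma=\emptyset$, subtract a median from $\psi$.

Let $\theta$ be truncation at $\pm M$, and let $w=\eta\theta(\psi)$. The function $w|w|$ vanishes on $\Gamma$, or has median zero if $\Gamma=\emptyset$. The $L^1$ Poincaré inequality gives

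$$
\|w\|^2\le C\int|w||\nabla w|\le C(M^2P+\gamma\|w\|).
$$

Hence

$$
|\{|\psi|\ge M\}|\le|B|+M^{-2}\|w\|^2\le C(P+\gamma^2/M^2).
$$

By (16), the integral is bounded by $C\|K\|_\infty(MP+\gamma P^{1/2}+\gamma^2/M)$. Choose $M=\gamma P^{-1/2}$. ∎

## 5. Proof of Theorem 1(b)

**Lemma 8.** Assume (S). Let $(c^k,V^k)$ be states with $\lambda_k\to0$ and with $\mathcal E_{\lambda_k}+\|g^k\|$ bounded. Then $(c^k)$ is relatively compact in $L^1(\Omega)$.

*Proof.* The quantities $\lambda_k\|\nabla V^k\|$ are bounded, and $q(c^b)+H^1_\Gamma$ is dense in $L^2$. So (12) gives $\rho^k\to0$ in $L^2$.

Choose a countable family of functions $F\in C_c^1(\mathbb R^N\setminus\{0\})$ that separates the points of $\mathbb R^N$. By (14), Rellich's theorem and a diagonal argument, we may assume that $\rho^k\to0$ a.e. and that every $G_F(x,c^k)$ converges a.e. At a.e. point, each cutoff $\chi(x,c^k)$ eventually equals $1$. Thus every $F(\hat c^k)$ converges a.e.

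Fix a point $x$ at which these convergences hold and $\operatorname{sgn}\kappa(x)=\operatorname{sgn}\kappa_0(x)$. By (S), almost every point qualifies. Let $y$ be a finite cluster point of $c^k(x)$. Then $q(y)=-\kappa(x)$, and $\hat c(x,\cdot)$ is continuous at $y$:

- If $y\ne0$, then $(x,y)\in\mathcal U$.
- If $y=0$, then $\kappa_0(x)=0$, so $q(\hat c)=0$. In passing from $c$ to $\hat c$, either no cation or no anion increases. Hence $\sum|z_i|\hat c_i\le2\sum|z_i|c_i$.

It follows that any two finite cluster points $y,y'$ have the same image under $\hat c(x,\cdot)$. So either both vanish, or both are nonzero and $y_i'=e^{z_is}y_i$ for some $s$. In the second case $q$ is strictly increasing in $s$, which forces $s=0$. Thus $y=y'$.

Consequently, for every $M$,

$$
|c^k-c^l|\,1_{\{|c^k|,|c^l|\le M\}}\to0\quad\text{a.e. as }k,l\to\infty .
$$

The entropy bound makes $(c^k)$ uniformly integrable. So the subsequence is Cauchy in $L^1$. ∎

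**Step 1: compactness.** Integrating (12) in time and using (5) gives $\rho^\lambda\to0$ in $L^2(Q)$, by the same density argument.

By (5) and weak continuity, all the functions $c^\lambda(t)$ lie in one weakly compact subset of $L^1$. The fluxes are bounded in $L^2(0,T;L^1)$. By (3) and the Arzelà–Ascoli theorem, a subsequence satisfies $c^\lambda(t)\rightharpoonup c(t)$ for every $t$, with $c$ weakly continuous. We may also assume that $g^\lambda\rightharpoonup g$ and that $\mathcal E_\lambda(0)$ converges.

Let $S_R^\lambda=\{t:\|g^\lambda(t)\|\le R\}$. Its complement has measure at most $C/R^2$. Lemma 8 shows that, for a.e. $t$,

$$
1_{S_R^\lambda}(t)\,\|c^\lambda(t)-c(t)\|_{L^1}\to0 .
$$

By dominated convergence, $\limsup\|c^\lambda-c\|_{L^1(Q)}\le C/R^2$. Since $R$ is arbitrary, $c^\lambda\to c$ in $L^1(Q)$. After a further extraction the convergence also holds a.e.

It follows that $\sqrt{c^\lambda}\to\sqrt c$ in $L^2(Q)$, and so $j_i^\lambda\rightharpoonup\sqrt{c_i}\,g_i$ in $L^1(Q)$. Equation (3) passes to the limit, and so does (4) by lower semicontinuity. This proves (N0).

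**Step 2: (N1).** By (14), $G_F(x,c^\lambda)$ converges weakly in $L^2(0,T;H^1)$ to $G_F(x,c)=F(\hat c)$. The boundary values are preserved.

The first term in (13) is bounded in $L^2(Q)$. It is supported in $\{|\rho^\lambda|\ge\delta\}$, whose measure tends to zero, so it tends weakly to zero. The second term is affine in $g^\lambda$, with bounded coefficients that converge a.e. It therefore converges weakly to $\sum_i\partial_iF(\hat c)Y_i$.

**Step 3: (N2).** Let $A=\{\hat c\in\mathcal K\}\subset Q$. Lemma 6 shows that $E\in L^2(A)$. By Hilbert space duality, it suffices to prove

$$
\iint_QK\cdot(E-\nabla W^b)=0 \tag{17}
$$

for every $K\in L^2(Q)^d$ that vanishes outside $A$ and is solenoidal for a.e. $t$.

Choose $F$ with $0\le F\le1$ and $F=1$ near $\mathcal K$. Put $\eta^\lambda=G_F(x,c^\lambda)$ and $\psi^\lambda=W^\lambda-W^b$, with $W^\lambda$ from (15). As in Step 2,

$$
\eta^\lambda\nabla\psi^\lambda=\eta^\lambda(E^\lambda-\nabla W^b)\rightharpoonup F(\hat c)(E-\nabla W^b)\quad\text{in }L^2(Q).
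$$

So the left side of (17) is the limit of $\int_0^TI^\lambda\,dt$, where $I^\lambda(t)=\int K\cdot\eta^\lambda\nabla\psi^\lambda$. We have

$$
|I^\lambda(t)|\le C\|K(t)\|\,(1+\|g^\lambda(t)\|).
$$

At a.e. point of $A$, $\eta^\lambda$ eventually equals $1$. Hence $\|K(t)\|_{L^2(\{\eta^\lambda(t)<1\})}\to0$ for a.e. $t$. By (14) and Lemma 7(i), $1_{S_R^\lambda}I^\lambda\to0$ a.e., and therefore in $L^1(0,T)$.

The remaining times contribute at most $C\big(\int_{(0,T)\setminus S_R^\lambda}\|K\|^2dt\big)^{1/2}$. This tends to zero as $R\to\infty$, uniformly in $\lambda$. Thus (17) holds. ∎

## 6. Proof of Theorem 2

We use a modulated energy, as in [2, 15], and treat $\lambda>0$ and $\lambda=0$ together. Put $a(t)=1+\|\partial_t\bar\mu(t)\|_\infty$, which is integrable. The $\bar c_i$ are bounded above and away from zero, and $|\partial_t\bar c|+|\partial_t\bar V|\le Ca$.

**Step 1: the relative energy inequality.** Direct substitution gives

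$$
\mathcal H=\mathcal E_\lambda-\sum_i\int c_i(\bar\mu_i-\mu_i^b)+\int\rho(\bar V-V^b)+\int\Big(\sum_i(\bar c_i-c_i^b)-\kappa(\bar V-V^b)\Big).
$$

By neutrality of $\bar c$, the last integral has time derivative $\sum\int\bar c_i\partial_t\bar\mu_i$. Use (4), and use (3) with $\varphi=\bar\mu_i-\mu_i^b$. Since $\rho=\sum z_i(c_i-\bar c_i)$, we obtain for a.e. $t$

$$
\mathcal H(t)+D_*\int_0^t\|r\|^2\le\mathcal H^0+\Big[\int\rho(\bar V-V^b)\Big]_0^t+\int_0^t\Big(\mathcal R-\int\rho\,\partial_t\bar V\Big), \tag{18}
$$

where

$$
\mathcal R=-\sum_i\int\Big(D_i\sqrt{c_i}\,r_i\cdot\nabla\bar\mu_i+\Big(\frac{c_i}{\bar c_i}-1\Big)\partial_t\bar c_i\Big).
$$

**Step 2: a cutoff around the regular solution.** Put

$$
\bar W=\Psi(\bar\mu,\kappa_0),\qquad \bar y_i=e^{\bar\mu_i-z_i\bar W}=\hat c_i(x,\bar c).
$$

These functions are Lipschitz in $x$, uniformly in $t$. They equal $W^b$ and $\hat c_i^b$ on $\Gamma$.

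Choose $F\in C_c^1((0,\infty)^N)$ with $0\le F\le1$ and $F=1$ near the closure of the range of $\bar y$. Use constant barriers, and put

$$
\eta=G_F(x,c),\qquad B=\{\eta<1\},\qquad \mathfrak h=\sum_i h(c_i|\bar c_i),\qquad \Xi=\mathcal H^{1/2}+\|r\|.
$$

For $\lambda=0$ we simply have $\eta=F(\hat c)$.

There is $\varepsilon_0>0$ such that $\eta=1$ wherever $|c-\bar c|\le\varepsilon_0$. By Lemma 6, the $c_i$ are bounded above and away from zero on $\{\eta>0\}$. Hence

$$
1+|c|\le C\mathfrak h\ \text{ on }B,\qquad |c-\bar c|^2\le C\mathfrak h\ \text{ on }\{\eta>0\}. \tag{19}
$$

Use (13) and Lemma 5 with $\Lambda=0$, or use (N1) if $\lambda=0$. In both cases,

$$
\|\nabla\eta\|^2\le C\int_B(1+|g|^2)\le C\Xi^2 .
$$

Since $|B|\le C\mathcal H$ and $\nabla\eta=0$ a.e. outside $B$, it follows that

$$
|B|+\|\nabla\eta\|_{L^1}\le C\mathcal H^{1/2}\Xi. \tag{20}
$$

Let $\xi=E-\nabla\bar W$. On $\{\eta>0\}$ we have

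$$
E=\frac{\nabla\kappa_0+\sum z_i\hat c_i(\nabla\bar\mu_i+r_i/\sqrt{c_i})}{\sigma(\hat c)},\qquad
\nabla\bar W=\frac{\nabla\kappa_0+\sum z_i\bar y_i\nabla\bar\mu_i}{\sigma(\bar y)} .
$$

So $|\xi|\le C(|r|+|c-\bar c|)$ there, and $\|\eta\xi\|\le C\Xi$.

The current $\bar K=\sum z_iD_i\bar c_i\nabla\bar\mu_i$ is bounded. It is solenoidal by (8), because $\sum z_i\partial_t\bar c_i=0$. Lemma 7(ii) and (20) give

$$
\Big|\int\bar K\cdot\eta\xi\Big|\le C\mathcal H^{1/4}\Xi^{3/2}. \tag{21}
$$

For $\lambda>0$, the lemma is applied to $\psi=W-\bar W$, with $W$ from (15). For $\lambda=0$, it is applied to $W_k-\bar W$, with $W_k$ from (N2) for $\mathcal K=\operatorname{supp}F$. We then pass to the limit along a subsequence for which $\eta\nabla W_k\to\eta E$ in $L^2(\Omega)$ for a.e. $t$.

**Step 3: the remainder.** Let $m_i=\log(\hat c_i/\bar y_i)$ on $\{\eta>0\}$ and $m_i=0$ elsewhere. These functions are bounded. Apply (13), or (N1), to $F(y)$ and to $F(y)\log y_i$. This shows that $\eta m_i\in H^1_\Gamma$ and

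$$
\nabla(\eta m_i)=m_i\nabla\eta+\eta\Big(\frac{r_i}{\sqrt{c_i}}-z_i\xi\Big).
$$

On $\{\eta>0\}$ we have $m_i=\log(c_i/\bar c_i)-z_i\big(\tau(x,c)-\tau(x,\bar c)\big)$. The last term drops out of $\sum m_i\partial_t\bar c_i$.

Test (8) with $\eta m_i$, sum over $i$, and add the result to $\mathcal R$:

$$
\begin{aligned}
\mathcal R={}&\sum_i\int D_i\Big(\frac{\eta\bar c_i}{\sqrt{c_i}}-\sqrt{c_i}\Big)r_i\cdot\nabla\bar\mu_i
+\sum_i\int\Big(\eta\log\frac{c_i}{\bar c_i}-\frac{c_i}{\bar c_i}+1\Big)\partial_t\bar c_i\\
&+\sum_i\int D_i\bar c_im_i\nabla\bar\mu_i\cdot\nabla\eta-\int\bar K\cdot\eta\xi .
\end{aligned}
$$

Terms with a factor $\eta$ are read as zero where $\eta=0$. Apply (19) separately on $B$ and on its complement. The first bracket is bounded in absolute value by $C\mathfrak h^{1/2}$, and the second by $C\mathfrak h$. With (20), (21) and Young's inequality, we obtain

$$
\mathcal R\le C\big(a\mathcal H+\mathcal H^{1/2}\Xi+\mathcal H^{1/4}\Xi^{3/2}\big)\le\frac{D_*}2\|r\|^2+Ca\mathcal H. \tag{22}
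$$

For $\lambda=0$ we have $\rho=0$. Gronwall's lemma then proves (9) in this case, and (a) follows.

**Step 4: the layer terms.** For $\lambda>0$ define

$$
\omega_\lambda(f)=\inf_{\varphi\in H^1_\Gamma}\big(\|f-\varphi\|^2+\lambda^2\|\nabla\varphi\|^2\big).
$$

We claim that if $|f|\le M$, then

$$
\Big|\int\rho f\Big|\le\tfrac12\mathcal H+C_M\big(\omega_\lambda(f)+\lambda^2\big). \tag{23}
$$

By truncation, the infimum may be restricted to $|\varphi|\le M$. The Poisson equation gives

$$
\int\rho f=\sum_i z_i\int(c_i-\bar c_i)(f-\varphi)+\lambda^2\int\nabla V\cdot\nabla\varphi .
$$

For the first term use Fenchel's inequality $(u-v)s\le h(u|v)+v(e^s-1-s)$ with $s=\pm2z_i(f-\varphi)$. For the second use Young's inequality. This proves (23).

Apply (23) to $\bar V-V^b$ and to $\partial_t\bar V/a$. Then (18), (22) and Gronwall's lemma give (9) with

$$
\Theta_\lambda=\lambda^2+\sup_t\omega_\lambda(\bar V(t)-V^b)+\int_0^Ta\,\omega_\lambda(\partial_t\bar V/a)\,dt .
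$$

We have $\omega_\lambda(f)\le\|f\|^2$, and by density $\omega_\lambda\to0$ uniformly on compact subsets of $L^2$. The curve $\bar V(t)$ is continuous in $L^2$. With dominated convergence for the integral, this shows $\Theta_\lambda\to0$.

**Step 5: the rate.** If $f\in BV(\Omega)$ and $|f|\le M$, then

$$
\omega_\lambda(f)\le C_M\lambda\,(1+|Df|(\Omega)). \tag{24}
$$

To see this, multiply $f$ by a cutoff with gradient at most $1/\lambda$ that vanishes within distance $2\lambda$ of $\partial\Omega$ and equals $1$ beyond distance $3\lambda$. Then mollify at scale $\lambda$. The resulting $\varphi\in H^1_0$ satisfies

$$
|\varphi|\le M,\qquad |\nabla\varphi|\le C_M/\lambda,\qquad \lambda^{-1}\|f-\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\le C_M(1+|Df|(\Omega)).
$$

These bounds give (24).

Under the hypotheses of (b), $\bar V=\Psi(\bar\mu,\kappa)$ is bounded in $BV(\Omega)$ uniformly in $t$. Also

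$$
|D\partial_t\bar V|(\Omega)\le C\big(a+\|\nabla\partial_t\bar\mu\|_{L^1}\big).
$$

Hence $\Theta_\lambda\le C\lambda$. Since $\rho(0)=0$, we have $\|\nabla(V(0)-V^b)\|\le\|\nabla V^b\|$, and so $\mathcal H^0\le C\lambda^2$. This proves (b).

**Step 6: sharpness.** Step 5 gives $\lambda^2\|\nabla V\|^2\le C\lambda$. By (24) there is $\ell\in q(c^b)+H^1_\Gamma$ with $\|\kappa+\ell\|^2+\lambda^2\|\nabla\ell\|^2\le C\lambda$. Then (12) and (5) give $\iint_Q\sigma|\nabla V|^2\le C/\lambda$. Therefore

$$
\|\nabla\sqrt{c_1}\|_{L^2(Q)}\le C\lambda^{-1/2}.
$$

The function $\sqrt{\bar c_1}$ is uniformly Lipschitz in $x$ on each half-ball $O_\pm$. Its jump across their interface is bounded away from zero, because $\partial_k\Psi>0$. The function $u=\sqrt{c_1}-\sqrt{\bar c_1}$ has a jump of the same size.

Integrate the trace inequality $\|u\|^2_{L^2(\partial O_\pm)}\le C\|u\|_{L^2(O_\pm)}\|u\|_{H^1(O_\pm)}$ in time and add the two sides. This gives $1\le C\lambda^{-1/2}\|u\|_{L^2(Q)}$, which proves (c). ∎

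## 7. Existence

### Proof of Theorem 1(a)

We use the truncation scheme of [8, §2]. Constants here may depend on $\lambda$. If $\Gamma=\emptyset$, we normalize $\int V=0$.

*The truncated problem.* For $k>\max_i\|c_i^b\|_\infty$, replace $c_i\nabla V$ in (1) by $T_k(c_i)\nabla V$, where $T_k(s)=\min\{s_+,k\}$.

Given $c^*\in L^2(Q)^N$, solve the Poisson equation, subtracting the mean charge if $\Gamma=\emptyset$. Then solve the linear parabolic equations with the given drift terms $T_k(c_i^*)\nabla V$. This defines a continuous compact map on $L^2(Q)^N$. The estimate $\|T_k(c_i^*)\nabla V\|\le C_k(1+\|c^*\|)$ and Gronwall's lemma give the bound required by the Leray–Schauder theorem.

We obtain a solution with $c_i-c_i^b\in L^2(0,T;H^1_\Gamma)$ and $\partial_tc_i\in L^2(0,T;(H^1_\Gamma)')$. Testing with $\min\{c_i,0\}$ gives $c_i\ge0$. If $\Gamma=\emptyset$, conservation of mass shows that the mean charge is zero.

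*The energy inequality.* Let $h_{k,\varepsilon}(\cdot|b)$ have second derivative $1/(T_k+\varepsilon)$ and vanish, together with its first derivative, at $b$. Let $\mathcal E_{k,\varepsilon}$ be the corresponding energy. Put

$$
w_i=T_k(c_i)+\varepsilon,\qquad g_i^\varepsilon=w_i^{-1/2}\nabla c_i+z_iw_i^{1/2}\nabla V .
$$

Testing with $h'_{k,\varepsilon}(c_i|c_i^b)+z_i(V-V^b)$ gives

$$
\frac{d\mathcal E_{k,\varepsilon}}{dt}=-\sum_i\int D_i\big(w_i^{1/2}g_i^\varepsilon-\varepsilon z_i\nabla V\big)\cdot\big(w_i^{-1/2}g_i^\varepsilon-\nabla[\log(c_i^b+\varepsilon)+z_iV^b]\big).
$$

Since $\varepsilon w_i^{-1/2}\le\sqrt\varepsilon$, the $g_i^\varepsilon$ are bounded in $L^2(Q)$. Letting $\varepsilon\to0$ yields (4) with $h$, $g_i$ and $j_i$ replaced by

$$
h_{k,0},\qquad g_i^k=T_k(c_i)^{-1/2}\nabla c_i+z_iT_k(c_i)^{1/2}\nabla V,\qquad j_i^k=T_k(c_i)^{1/2}g_i^k .
$$

Here $g_i^k=0$ on $\{c_i=0\}$. We have $h\le h_{k,0}\le C(1+s^2)$, and $h_{k,0}=h$ for $s\le k$. So (5) holds uniformly in $k$, and the initial energies converge to $\mathcal E_\lambda(0)$.

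*The limit $k\to\infty$.* Testing the Poisson equation with $q-q(c^b)$ gives (12) with $\ell=q(c^b)$ and with $\sigma$ replaced by $\sum z_i^2T_k(c_i)$. Hence $\rho^k$, $T_k(c_i^k)^{1/2}\nabla V^k$ and $\nabla\sqrt{c_i^k}$ are bounded in $L^2(Q)$.

Thus $c^k$ is bounded in $L^2(0,T;W^{1,1})$ and $j^k$ is bounded in $L^2(0,T;L^1)$. By the Aubin–Lions lemma, a subsequence of $c^k$ converges in $L^1(Q)$. As in Section 5, it also converges weakly at every time.

Both $\sqrt{c_i^k}$ and $T_k(c_i^k)^{1/2}$ converge to $\sqrt{c_i}$ in $L^2(Q)$, while $\sqrt{c^k}$ and $V^k$ converge weakly in $L^2(0,T;H^1)$. So the limit is a state for a.e. $t$, we have $j^k\rightharpoonup j$ in $L^1(Q)$, and (3) holds.

The weak limit $\tilde g_i$ of $g_i^k$ satisfies $\sqrt{c_i}\,\tilde g_i=j_i$. Hence $g_i=\tilde g_i1_{\{c_i>0\}}$, and $|g_i|\le|\tilde g_i|$. Integrate the approximate energy inequality against an arbitrary nonnegative continuous function of $t$. Lower semicontinuity then gives (4). ∎

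### Proof of Proposition 3

Write $c_i(x,\mu)=e^{\mu_i-z_i\Psi(\mu,\kappa(x))}$. This is invariant under $\mu\mapsto\mu+sz$. Its Jacobian

$$
M_{il}=c_i\delta_{il}-z_ic_i\,z_lc_l/\sigma
$$

is symmetric and positive semidefinite, with kernel $\mathbb Rz$.

Apply Galerkin's method to (8), using finite-dimensional spaces $X_n\subset H^1_0$. Write $\mu=\mu^0+v+sz$, with $v\in X_n\otimes z^\perp$ and $s\in X_n$. The equations tested with $z\varphi$ form a coercive linear system for $s$. They determine a smooth map $s=s(v)$, and $s(0)=0$ because $\sum z_if_i$ is constant. The remaining equations form an ordinary differential equation for $v$, with $v(0)=0$ and $\|v_t(0)\|\le C\|\partial_xf\|$.

As long as $\|v\|_\infty\le1$, the quantity $y=\int Mv_t\cdot v_t$ is comparable to $\|v_t\|^2$. Testing with $\mu-\mu^0$ gives $\|\mu_x\|^2\le C(1+\|v_t\|)$. Differentiating in time and testing with $\mu_t$ gives, for some $\alpha>0$,

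$$
y'+2\alpha\|\mu_{tx}\|^2\le C\|v_t\|_\infty\big(\|v_t\|^2+\|\mu_x\|\,\|\mu_{tx}\|\big).
$$

Since $\|v_t\|_\infty^2\le2\|v_t\|\,\|\mu_{tx}\|$, it follows that

$$
y'+\alpha\|\mu_{tx}\|^2\le C(1+y)^2 .
$$

So on a time interval independent of $n$, $y$ is bounded, $\mu$ is bounded in $H^1(0,T;H^1)$, and $\|v\|_\infty\le C\sqrt t<1$.

A subsequence converges uniformly on $\overline Q$, and weakly in $H^1(0,T;H^1)$, to a solution $\bar\mu$ of (8) with $\partial_t\bar c\in L^\infty(0,T;L^2)$. By (8), the fluxes $D_i\bar c_i\partial_x\bar\mu_i$ lie in $L^\infty(0,T;H^1)$. Hence $\partial_x\bar\mu$ is bounded, and $\bar\mu$ is regular. ∎
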